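\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\bu}{\mathbf u}

\begin{document}
\title[The maximum of $|\zeta(s)|$ near the critical line]{The maximum of $|\zeta(s)|$ on long intervals near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Littlewood \cite{Lit} showed that the Riemann Hypothesis (RH) forces $\log|\zeta(\frac12+it)|$ to be at most a constant times $\log t/\log\log t$. Chandee and Soundararajan \cite{CS} brought the constant down to $\frac12\log 2+o(1)$. The known large values are far smaller. Soundararajan \cite{S} found values of $\log|\zeta(\frac12+it)|$ of size $\sqrt{\log T/\log\log T}$ in $[T,2T]$, and Bondarenko and Seip \cite{BS} gained a factor $\sqrt{\log\log\log T}$ on $[0,T]$ (see also \cite{BT}). Farmer, Gonek and Hughes \cite{FGH} conjectured that
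\begin{equation}\label{FGH}
\max_{0\le t\le T}\log|\zeta(\tfrac12+it)|\sim\sqrt{\tfrac12\log T\log\log T}.
\end{equation}
Their argument has two unproved ingredients: a random model is trusted very far into its tail, and large values at distant points are treated as independent.

On RH the conjecture is really about a line slightly to the right of the critical line. For $0<\alpha\le\frac14$ and $t\ge2$, Hadamard's factorization formula gives
\begin{equation}\label{mono}
\log|\zeta(\tfrac12+it)|\le\log|\zeta(\tfrac12+\alpha+it)|+\tfrac{\alpha}{2}\log t+O(1),
\end{equation}
and Poisson's formula gives an inequality in the other direction (see \eqref{poisson}). So \eqref{FGH} is the case $\alpha=(\log T)^{-1/2}$, $H=T$ of the following prediction: on an interval of length $H$, the maximum of $\log|\zeta(\frac12+\alpha+it)|$ is about $\sqrt{\log H\log(1/\alpha)}$.

Matching upper and lower bounds for the maximum are known on typical short intervals. For bounded $H$ this is the subject of the conjecture of Fyodorov, Hiary and Keating \cite{FHK}, for which see \cite{Naj,ABBRS,ABR}. For $H=(\log T)^\theta$ the leading term of the logarithm of the maximum was found by Arguin, Ouimet and Radziwi\l\l\ \cite{AOR} (on RH if $\theta>3$), and finer upper bounds are in \cite{AB,ABRo}. Bui, Florea and Heycock \cite{BFH} have recently studied the minimum of $|\zeta(\frac12+\alpha+it)|$ on intervals of these lengths. In all these results the extreme values are powers of $\log T$.

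Here we establish both ingredients of the Farmer--Gonek--Hughes argument for intervals as long as $H=T^{o(\alpha)}$. This gives an asymptotic formula for the maximum of $|\zeta|$ itself, and the limiting law of its fluctuations. Write $\sigma=\frac12+\alpha$, let $\gamma$ be Euler's constant, and put
\[
W=\log\frac{1}{2\alpha\log\log H}-\gamma,\qquad N=\frac{H}{4\pi\alpha\sqrt W}.
\]
With $d_\beta(n)$ denoting the Dirichlet coefficients of $\zeta(s)^\beta$, define
\[
\M=\inf_{\beta>0}\Big(N\sum_{n=1}^\infty\frac{d_\beta(n)^2}{n^{2\sigma}}\Big)^{\frac1{2\beta}}.
\]

\begin{thm}\label{main}
Assume RH, and fix $\epsilon>0$. Suppose that $\alpha>0$ and $H$ depend on $T$, and that as $T\to\infty$
\[
\alpha\log\log T\to0,\qquad (\log T)^\epsilon\le\log H=o(\alpha\log T).
\]
Let $t$ be chosen uniformly from $[T,2T]$. Then for every real $y$
\[
\PP\Big(\max_{0\le u\le H}|\zeta(\sigma+it+iu)|\le\M\exp\Big(\frac y2\sqrt{\frac{W}{\log H}}\Big)\Big)\to\exp(-e^{-y}).
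\]
In particular, for all $t\in[T,2T]$ outside a set of measure $o(T)$,
\[
\max_{0\le u\le H}|\zeta(\sigma+it+iu)|\sim\M=\exp\Big(\sqrt{(W+o(1))\log H}\Big).
\]
\end{thm}

For example, let $\alpha=(\log T)^{-a}$ and $\log H=(\log T)^\kappa$, where $a,\kappa>0$ and $a+\kappa<1$. Then the logarithm of the maximum is almost always asymptotic to $\sqrt{a\log H\log\log T}$, as predicted above. At the far end of the range $H$ may be as large as $T^{o(1/\log\log T)}$, and then $\log\M$ is within an arbitrarily slowly growing factor of Soundararajan's bound. The limit is a pure Gumbel law, without the random shift expected on bounded intervals.

On the critical line we obtain a lower bound. It may be compared with the bound $c\sqrt{\log H/\log\log H}$ of Balasubramanian and Ramachandra \cite{BR}, which holds on every interval.

\begin{cor}\label{line}
Assume RH, and let $(\log T)^\epsilon\le\log H=o(\log T/\log\log T)$. For all $t\in[T,2T]$ outside a set of measure $o(T)$,
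\[
\max_{0\le u\le H}\log|\zeta(\tfrac12+it+iu)|\ge(1+o(1))\sqrt{\log H\,\log\frac{\log T}{\log H\log\log T}}.
\]
\end{cor}

These results fall short of \eqref{FGH}, which would require $\log H=(\alpha\log T)^2$. They concern almost all intervals, and they do not improve the bounds of \cite{CS} or \cite{BS,BT} for the global maximum. We return to these limitations in the last section. A proof of RH was announced by Alp\"oge in November 2026 (see \cite[\S5.4]{J}); we keep it as a hypothesis.

\section{Proof of Theorem \ref{main}}

\noindent Write $L=\log T$, $\ell=\log L$ and $K=\log H$. Our hypotheses give
\[
\log K\asymp\ell,\qquad \alpha\ge L^{-1+\epsilon},\qquad \alpha\ell\asymp e^{-W},\qquad W\le\ell,
\]
and they show that $\nu=\min(W,\alpha L/K)$ tends to infinity. Implied constants may depend on $\epsilon$ and on anything else that is said to be fixed. Put
\[
U=L^8,\qquad Y=L^{20},\qquad Z=L^{5/\alpha},
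\]
and define $P=A+G$, where
\[
A(t)=\operatorname{Re}\sum_{2\le n\le Y}\frac{\Lambda(n)}{n^{\sigma+it}\log n},\qquad
G(t)=\operatorname{Re}\sum_{Y<p\le Z}\frac1{p^{\sigma+it}}.
\]

We use two standard consequences of RH. The first is
\[
\sum_{p\le x}p^{-iu}\log p=\frac{x^{1-iu}}{1-iu}+O\big(\sqrt x\log^2(x(2+|u|))\big).
\]
For $X\in\{\sqrt Y,Y\}$, $X'>X$, $0\le j\le4$ and $|u|\le6T$, partial summation turns this into
\begin{equation}\label{primes}
\sum_{X<p\le X'}\frac{(\alpha\log p)^j}{p^{2\sigma+iu}}
=\int_{\log X}^{\log X'}(\alpha x)^je^{-2\alpha x-iux}\frac{dx}{x}+O\Big(\frac{L^2}{\sqrt X}\Big).
\end{equation}
Integration by parts shows that the integral is $\ll1/(|u|\ell)$. The second consequence (Lemma 1 of \cite{GS}) is that for $T\le t\le3T$
\[
\log\zeta(\sigma+it)=\sum_{2\le n\le Z}\frac{\Lambda(n)}{n^{\sigma+it}\log n}+O\big(L(\log Z)^2Z^{-\alpha}\big).
\]
The squares of primes in $(Y,Z]$ contribute $O(L^{-3})$ by \eqref{primes}, and the higher powers in this range contribute $O(Y^{-1/6})$. Hence
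\begin{equation}\label{approx}
\log|\zeta(\sigma+it)|=P(t)+O(L^{-2})\qquad(T\le t\le3T).
\end{equation}

Let $\omega(p)$ be independent random variables, uniform on the unit circle, and extend $\omega$ completely multiplicatively. A tilde means that $n^{-it}$ has been replaced by $\omega(n)$. Thus $\tilde G(u)=\operatorname{Re}\sum_{Y<p\le Z}\omega(p)p^{-\sigma-iu}$ models $G(t+u)$. We write $\EE$ for expectation over $\omega$ and $\E$ for the mean over $t\in[T,2T]$. The covariance of $\tilde G(u)$ and $\tilde G(u+w)$ is
\[
\rho(w)=\frac12\sum_{Y<p\le Z}\frac{\cos(w\log p)}{p^{2\sigma}}.
\]
From \eqref{primes} we find that $\rho(0)=\frac12W+O(1)$, that $\alpha^j\rho^{(j)}(w)\ll1$ for $1\le j\le4$, and that for $|w|\le2H$
\begin{align}
\rho(0)-\rho(w)&=\tfrac14\log\big(1+w^2/4\alpha^2\big)+O(w^2\ell^2+L^{-8}),\label{rho1}\\
|\rho(w)|+\alpha^2|\rho''(w)|&\ll1/(|w|\ell)+L^{-8},\label{rho2}\\
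\alpha^2\rho''(w)&=-\tfrac18+o(1)\quad\text{if }|w|\le\alpha/W.\label{rho3}
\end{align}

Next we locate the level of the maximum. For real $z$ put $f(z)=\log\EE e^{z\tilde P(0)}$, which is a convex function and a sum over primes. Suppose that $z\asymp\sqrt{K/W}$. A prime $p\le z^2$ contributes $O(z/\sqrt p)$, and a prime $z^2<p\le Z$ contributes $\frac14z^2p^{-2\sigma}+O(z^3p^{-3/2})$. Mertens' theorem gives $\sum_{z^2<p\le Z}p^{-2\sigma}=W+o(1)$, and so
\[
f(z)=\tfrac14z^2(W+o(1)).
\]
If $\tilde P(0)$ is replaced by the logarithm of the modulus of the whole random Euler product, then $f(z)$ becomes $\log\sum_nd_{z/2}(n)^2n^{-2\sigma}$. Comparing the factors with $p\le\sqrt Y$, $\sqrt Y<p\le Z$ and $p>Z$ in turn, we see that the change is
\[
\ll zY^{-1/6}+z^3Y^{-1/4}+z^2Z^{-2\alpha}\ll L^{-2}.
\]
For either function, $(\log N+f(z))/z$ is convex in $1/z$. Since $\log N=K+O(\ell)$, its minimum is attained at $z\sim2\sqrt{K/W}$. Let $k$ be the minimizing point and $m$ the minimum for our original $f$. Then
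\begin{equation}\label{saddle}
k\sim2\sqrt{K/W},\qquad m=\sqrt{(W+o(1))K},\qquad k(m-\log\M)=o(1),
\end{equation}
and moreover $f'(k)=m$ and $e^{f(k)-km}=1/N$. Note that $L^{\epsilon/3}\le k\le\sqrt L$. Set
\[
V(u)=k\big(P(t+u)-m\big).
\]
By \eqref{approx} and \eqref{saddle}, it remains to prove that
\begin{equation}\label{goal}
\PP\Big(\max_{0\le u\le H}V(u)\le y\Big)\to\exp(-e^{-y}).
\end{equation}

Call a finite sum $Q=\sum_iz_iF_i(t+u_i)$ \emph{admissible} if each $F_i$ is one of $A$, $G$ and $\alpha^2G''$, if $|u_i|\le2H$, and if the complex numbers $z_i$ satisfy $\sum|z_i|\le k\nu^{1/10}$. When $A$ does not occur in $Q$, a Taylor expansion at each prime $p>Y$ gives
\begin{equation}\label{gauss}
\EE e^{\tilde Q}=\exp\big(\tfrac12\EE\tilde Q^2+O(L^{-8})\big).
\end{equation}

The argument rests on two propositions, which are proved in the next two sections. The first justifies the random model.

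\begin{prop}\label{model}
There is a set $\G\subset[T,2T]$ with $\PP(\G)\to1$ which has the following properties.

\noindent (i). For $t\in\G$, $|u|\le2H$ and $0\le j\le3$,
\[
A^{(j)}(t+u)\ll kW^{7/10}\ell^j,\qquad G^{(j)}(t+u)\ll kW^{6/5}\alpha^{-j}.
\]

\noindent (ii). For every admissible $Q$,
\[
\E\,\one_\G e^{Q}=\EE e^{\tilde Q}+O\big(e^{-\sqrt K}\,\EE e^{\operatorname{Re}\tilde Q}\big).
\]
\end{prop}

The large primes give nearly independent contributions at points more than $U$ apart, by \eqref{rho2}. The small primes do not, since $A$ is almost periodic. The second proposition restores their independence on average over the points. Put $M(z)=\EE e^{z\tilde A(0)}$.

\begin{prop}\label{small}
Fix $r\ge1$ and $C\ge1$. Let $z_1,\dots,z_r$ have real part $k$ and modulus at most $Ck$, and put
\[
\Phi(\bu)=M(k)^{-r}\,\EE\exp\Big(\sum_{j=1}^rz_j\tilde A(u_j)\Big).
\]
Then, uniformly in the $z_j$, we have $\sup_{\bu}|\Phi(\bu)|\le H^{o(1)}$ and
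\[
\frac1{H^r}\int_{[0,H]^r}\Phi(\bu)\,d\bu=\prod_{j=1}^r\frac{M(z_j)}{M(k)}+o(1).
\]
\end{prop}

Let $\D_r$ be the set of $\bu\in[0,H]^r$ with $|u_i-u_j|>U$ whenever $i\ne j$. Its complement has volume $O(UH^{r-1})$, so the integral in Proposition \ref{small} may be restricted to $\D_r$. Put $\mu=M'(k)/M(k)$. Since $f'(k)=m$, \eqref{gauss} and Cauchy's estimate give $m=\mu+k\rho(0)+O(L^{-8})$. Now write $z_j=k+i\eta_j$. By \eqref{gauss} and \eqref{rho2}, we have for $\bu\in\D_r$
\begin{multline}\label{key}
\EE\exp\Big(\sum_jz_j(\tilde P(u_j)-m)\Big)\\
=\frac{\Phi(\bu)}{N^r}\exp\Big(-\sum_j\big(i\mu\eta_j+\tfrac12\rho(0)\eta_j^2\big)+O(L^{-7})\Big).
\end{multline}
This yields the joint distribution of large values at separated points.

\begin{lemma}\label{density}
Fix $r\ge1$, and fix a continuous integrable function $h\ge0$ of bounded variation. Then
\[
\Big(\frac{k}{4\alpha}\Big)^r\int_{\D_r}\E\,\one_\G\prod_{j=1}^re^{V(u_j)}h(V(u_j))\,d\bu\to\Big(\sqrt\pi\int_{\mathbb R}h\Big)^r.
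\]
\end{lemma}

\begin{proof}
Weight the law of $\omega$ by $e^{k\tilde A(0)}/M(k)$. The contributions $\tilde A_p$ of the different primes to $\tilde A(0)$ remain independent. Each is a Lipschitz function of $\arg\omega(p)$ with constant at most $3$. So the weighted probability that $\tilde A_p$ lies more than $x$ below its maximum is $\ll ke^{-kx}$, and its weighted variance is $\ll(\log k/k)^2$. We use this for $p\le k$, and the trivial bound $O(1/p)$ for $k<p\le Y$. The total variance is then $O(1)$. Therefore $\varphi(\eta)=e^{-i\mu\eta}M(k+i\eta)/M(k)$ satisfies
\[
|\varphi(\eta)|\le1,\qquad\varphi(\eta)=1+O(\eta^2).
\]

First replace the $r$ copies of $h$ by fixed integrable functions $h_j(v)=\frac1{2\pi}\int\hat h_j(\xi)e^{i\xi v}d\xi$ with $\hat h_j$ compactly supported. Apply Proposition \ref{model}(ii), then \eqref{key} with $\eta_j=k\xi_j$, and then Proposition \ref{small}. In estimating the errors, note that $|\Phi(\bu)|$ is at most its value for $z_1=\dots=z_r=k$, which has mean $1+o(1)$. We find that the integral over $\D_r$ is $(H/N)^r$ times
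\[
\int_{\mathbb R^r}\Big(\prod_j\varphi(k\xi_j)+o(1)\Big)\prod_j\hat h_j(\xi_j)e^{-\rho(0)k^2\xi_j^2/2}\,\frac{d\xi_j}{2\pi}+O(e^{-\sqrt K}).
\]
As $\rho(0)\sim W/2\to\infty$, this equals $(k\sqrt{\pi W})^{-r}(\prod_j\int h_j+o(1))$. Since $H/N=4\pi\alpha\sqrt W$, the limit for such functions is $\prod_j\sqrt\pi\int h_j$.

The Beurling--Selberg construction (see \cite{V}) provides integrable functions $h^-\le h\le h^+$ with compactly supported Fourier transforms and with $\int(h^+-h^-)$ as small as we please. The lemma now follows from
\[
0\le\prod_jh^+(v_j)-\prod_jh(v_j)\le\sum_j(h^+-h^-)(v_j)\prod_{i\ne j}h^+(v_i).\qedhere
\]
\end{proof}

We next show that the graph of $V$ has a predictable shape near a large value. Fix $y$, and call $u$ \emph{high} if $V(u)>y$. Let $\Delta(u)$ be the largest of $V(u)$ and the numbers
\begin{equation}\label{dev}
\pm\big(G(t+u+w)-k\rho(w)\big),\qquad\pm\alpha^2\big(G''(t+u+w)-k\rho''(w)\big)
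\end{equation}
with $|w|\le U$. Call $u$ \emph{regular} if $\Delta(u)\le\sqrt k$. For $t\in\G$, Proposition \ref{model}(i) shows that the expressions \eqref{dev} are Lipschitz in $w$ with constant $L^2$. It also shows that $V$ and $\Delta$ are Lipschitz on $[0,H]$ with constant $L^3$.

\begin{lemma}\label{irregular}
For fixed $r\ge1$,
\[
\int_{\D_r}\PP\big(t\in\G,\ \Delta(u_1)>\tfrac12\sqrt k,\ V(u_j)>y-1\text{ for all }j\big)\,d\bu\ll e^{-\sqrt k/3}.
\]
\end{lemma}

\begin{proof}
The integrand is $\ll\E\,\one_\G\prod_je^{V(u_j)}\ll N^{-r}H^{o(1)}$. So the $\bu$ with $|u_1-u_j|\le2U$ for some $j>1$ contribute at most $H^{-1+o(1)}$, and we may discard them.

Let $D$ run over the $O(UL^2)$ expressions \eqref{dev} with $u=u_1$ and $w\in L^{-2}\mathbb Z$. The indicator function of our event is
\[
\ll e^{-\sqrt k/2}\,\one_\G\Big(1+\sum_De^{D}\Big)\prod_je^{V(u_j)}.
\]
We pass to the model by Proposition \ref{model}(ii). The constant term of $\tilde D$ cancels the covariance of $\tilde D$ with $k\tilde G(u_1)$. Its covariance with $k\tilde G(u_j)$ is $O(L^{-7})$ for $j>1$, and its variance is $O(W)$. By \eqref{gauss}, the factor $e^{\tilde D}$ therefore multiplies \eqref{key} by $e^{O(W)}=L^{O(1)}$. Integrating with Proposition \ref{small}, we obtain the bound $e^{-\sqrt k/2}L^{O(1)}$.
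\end{proof}

We count the peaks of $V$ by the time spent near them, in the spirit of Berman's sojourn method \cite{Ber}. Fix $\delta>0$ and put
\[
g(v)=\frac1{\pi\delta}\int_y^{y+\delta}\frac{\one_{v>x}}{\sqrt{v-x}}\,dx,\qquad
\psi(v)=\frac1\delta\int_y^{y+\delta}\one_{v>x}\,dx.
\]
The function $g$ is continuous, has bounded variation, and vanishes for $v\le y$. With $\lambda=\frac1\delta\int_y^{y+\delta}e^{-x}dx$, it satisfies
\begin{equation}\label{abel}
\int_{\mathbb R}g(v-x^2)\,dx=\psi(v),\qquad\sqrt\pi\int_{\mathbb R}g(v)e^{-v}\,dv=\lambda.
\end{equation}

\begin{lemma}\label{shape}
Let $t\in\G$, and let $u\in[0,H]$ be high and regular. Then the high points of $[u-U,u+U]$ form an interval $I\subset(u-\alpha/W,u+\alpha/W)$. Moreover, uniformly in $t$ and $u$,
\[
\frac k{4\alpha}\int_Ig(V(u'))\,du'=(1+o(1))\,\psi\big(\max_IV\big).
\]
\end{lemma}

\begin{proof}
For $|w|\le U$, regularity and Proposition \ref{model}(i) give
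\begin{multline*}
P(t+u+w)-P(t+u)\\
=-k(\rho(0)-\rho(w))+O\big(\sqrt k+kW^{7/10}\min(1,\ell|w|)\big).
\end{multline*}
By \eqref{rho1} and \eqref{rho2}, the difference $\rho(0)-\rho(w)$ is $\gg W^{-2}$ when $\alpha/W\le|w|\le1/(\ell W^3)$, and it is $\gg W$ when $1/(\ell W^3)\le|w|\le U$. In both ranges the main term dominates. Hence $V(u+w)\le\sqrt k-ck^2W^{-2}<y$ there, for some constant $c>0$.

For $|w|\le\alpha/W$ we have $\alpha^2A''(t+u+w)\ll kW^{7/10}e^{-2W}$. So regularity and \eqref{rho3} give
\[
V''(u+w)=-(1+o(1))\frac{k^2}{8\alpha^2}.
\]
Thus $V$ is concave here, and the high points form an interval $I$. Substitute $x=\pm(\max_IV-V(u'))^{1/2}$, taking the positive sign to the right of the maximum. Then $dx/du'=(1+o(1))k/4\alpha$, and \eqref{abel} completes the proof.
\end{proof}

We can now prove \eqref{goal}. Let $t\in\G$. By Lemma \ref{shape}, two regular high points of $[0,H]$ are either less than $\alpha/W$ or more than $U$ apart. These points therefore fall into finitely many clusters $C_1,C_2,\dots$. Put
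\[
x_i=(1-o(1))\frac k{4\alpha}\int_{C_i}g(V(u))\,du.
\]
Here the first factor depends only on $T$, and is chosen so that always $0\le x_i\le1$, as Lemma \ref{shape} permits. Let $e_r$ be the $r$-th elementary symmetric function of the $x_i$. Then $r!\,e_r$ is $(1+o(1))(k/4\alpha)^r$ times the integral of $\prod_jg(V(u_j))$ over those $\bu\in\D_r$ whose coordinates are all regular. In the mean over $t$ we may drop the regularity condition, by Lemma \ref{irregular}. Lemma \ref{density} with $h(v)=g(v)e^{-v}$ then gives $\E\,\one_\G e_r\to\lambda^r/r!$ for each $r$. By the Bonferroni inequalities,
\begin{equation}\label{void}
\E\,\one_\G\prod_i(1-x_i)\to e^{-\lambda}.
\end{equation}

If $t\in\G$ and some high point of $[0,H]$ is not regular, then $V>y-1$ and $\Delta>\frac12\sqrt k$ on a subinterval of length $\gg L^{-3}$. By Lemma \ref{irregular} with $r=1$, this has probability $o(1)$. Similarly, since $\E\,\one_\G e^{V(u)}\ll1/N$, the probability that $t\in\G$ and there is a high point in $[0,1]\cup[H-1,H]$ is $\ll L^3/N=o(1)$. Outside these events the clusters are exactly the intervals of Lemma \ref{shape}, and they contain every high point of $[0,H]$. The product in \eqref{void} is then $1$ if $\max_{[0,H]}V\le y$, and it is $o(1)$ if $\max_{[0,H]}V>y+\delta$. Hence
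\[
\limsup_{T\to\infty}\PP\big(\max_{[0,H]}V\le y\big)\le e^{-\lambda}\le\liminf_{T\to\infty}\PP\big(\max_{[0,H]}V\le y+\delta\big).
\]
Here $y$ and $\delta$ are arbitrary, and $e^{-y-\delta}\le\lambda\le e^{-y}$. This proves \eqref{goal}, and with it the theorem.

\section{Proof of Proposition \ref{model}: Comparison with the random model}

\noindent Computing complex moments off a small exceptional set is a method of Lamzouri \cite{Lam} and of Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}; see also \cite{HL}. To reach the full range $K=o(\alpha L)$ we split the primes into blocks and truncate the exponential separately on each, as in Harper \cite{Har}.

Suppose that $F_1,\dots,F_q$ are linear combinations of the functions $n^{\pm it}$. Suppose also that $F_i$ involves only $n\le X_i$, that the moduli of its coefficients sum to at most $X_i^2$, and that $\prod X_i=T^{o(1)}$. Integrating term by term gives
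\begin{equation}\label{diag}
\E F_1\cdots F_q=\EE\tilde F_1\cdots\tilde F_q+O(T^{-1+o(1)}).
\end{equation}

Write $G=\sum_{b\ge0}G_b$, where $G_0$ contains the primes with $\alpha\log p\le1$, and $G_b$ contains those with $2^{b-1}<\alpha\log p\le2^b$. Only $b$ with $2^b\le10\ell$ occur. Put $J=K\nu^{1/3}$, so that
\begin{equation}\label{length}
J\ell\le J/\alpha\le L\nu^{-2/3}=o(L).
\end{equation}
For $q\ge1$ and $0\le j\le4$, Khintchine's inequality gives the $L^q$ bounds
\begin{equation}\label{norms}
\|\tilde A^{(j)}(u)\|_q\ll\ell^j\sqrt{K+q},\qquad
\|\tilde G_b^{(j)}(u)\|_q\ll\alpha^{-j}\sqrt{qW}\exp(-2^{b-2}).
\end{equation}
In the first of these we have estimated trivially the primes up to $K$ and the proper prime powers, and we have used $\sum_{K<p\le Y}1/p\ll1$.

Let $\G$ be the set of $t\in[T,2T]$ for which
\[
|A^{(j)}(t+u)|\le\nu^{1/5}\sqrt K\,\ell^j,\qquad
|G_b^{(j)}(t+u)|\le\nu^{1/5}\sqrt{KW}\,4^{-b}\alpha^{-j}
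\]
for all $|u|\le2H$, all $0\le j\le3$ and all $b$. Property (i) is immediate.

Let $F$ be one of the functions $A^{(j)}$ or $G_b^{(j)}$, divided by the bound just imposed on it. Take $q=2\lceil2J\rceil$ for $A$, and $q=2\lceil16J/2^b\rceil$ for $G_b$. For large $T$, \eqref{norms} shows that $\|\tilde F\|_q$ is at most $e^{-1}$ in the first case and at most $\exp(-2^{b-3})$ in the second. So \eqref{diag} and \eqref{length} give $\E F(t+u)^q\ll e^{-4J}$, and the same holds for $F'/L$. Now apply H\"older's inequality in
\[
\max_{|u|\le2H}F(t+u)^q\le\int_{-2H}^{2H}\big(F^q+q|F|^{q-1}|F'|\big)(t+u)\,du.
\]
It follows that $\PP(t\notin\G)\ll HL^3e^{-4J}\ll e^{-3J}$. The corresponding event $\tilde\G$ in the model also fails with probability $\ll e^{-3J}$.

Let $Q$ be admissible. Write $Q=\sum_{b\ge-1}Q_b$, where $Q_{-1}$ comes from $A$ and $Q_b$ comes from $G_b$. Put $E_n(z)=\sum_{j\le n}z^j/j!$, and define
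\[
R=\prod_{b\ge-1}E_{J_b}(Q_b),\qquad J_b=\lceil4^{-b}J\rceil.
\]
If $|z|\le n/10$ then $E_n(z)=e^z(1+O(e^{-n}))$. On $\G$ we have $Q_b\ll4^{-b}K\nu^{3/10}=o(J_b)$, and always $J_b\gg K/\ell^2$. Therefore
\begin{equation}\label{taylor}
R=e^Q\big(1+O(e^{-\sqrt K})\big)\quad\text{on }\G,
\end{equation}
and the same holds in the model on $\tilde\G$. The $\tilde Q_b$ are independent, so \eqref{norms} gives
\[
\EE|\tilde R|^2+\EE|e^{\tilde Q}|^2\le2\prod_b\EE e^{2|\tilde Q_b|}\le\exp\big(O(K\nu^{1/5})\big)=e^{o(J)}.
\]
Since $J_{-1}\log Y+\sum_{b\ge0}J_b2^b/\alpha\ll J/\alpha=o(L)$, we may apply \eqref{diag} to both $R$ and $|R|^2$. By Cauchy--Schwarz the complements of $\G$ and $\tilde\G$ contribute $O(e^{-J})$ to the means below, and so
\[
\E\,\one_\G R=\EE\tilde R+O(e^{-J})=\EE e^{\tilde Q}+O\big(e^{-\sqrt K}\,\EE e^{\operatorname{Re}\tilde Q}\big).
\]
Here we used $\EE e^{\operatorname{Re}\tilde Q}\ge1$. Applying this and \eqref{taylor} to the admissible sum $\operatorname{Re}Q$, we find that $\E\,\one_\G|e^Q|\ll\EE e^{\operatorname{Re}\tilde Q}$. Applying them to $Q$ itself now gives (ii).

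\section{Proof of Proposition \ref{small}: The small primes}

\noindent Regard $\Phi$ as a function of the variables $x_{j,p}=p^{-iu_j}$, where $j\le r$ and $p\le Y$. Its mean over the full torus of these variables is $\prod_jM(z_j)/M(k)$. We must show that its mean over $\bu\in[0,H]^r$ is nearly the same. We call these \emph{the two means}. A direct expansion of $\Phi$ would give a Dirichlet polynomial too long to integrate over $[0,H]$. We therefore separate off the factor responsible for the length, and show that it is usually small.

The \emph{height} of the monomial $\prod x_{j,p}^{a_{j,p}}$ is $\prod p^{|a_{j,p}|}$. A non-constant monomial of height $X$ has mean $O(X/H)$ over $[0,H]^r$. For a Fourier series $F$ on the torus, let $\|F\|$ be the sum of the moduli of its coefficients, each weighted by the $1/\ell$-th power of the height. This is a Banach algebra norm, and it dominates the supremum norm. Since $Y^{1/\ell}=e^{20}$, the contribution of the prime $p$ to $\sum_jz_j\tilde A(u_j)$ has norm $O(k/\sqrt p)$, uniformly in $\omega$.

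Put $B=k^2/\ell$ and $Y_0=k^2\sqrt W$. Note that $B\to\infty$ and $K/\ell\asymp BW$. Both $\Phi$ and $M(k)$ factor over the primes, and each factor of $M(k)$ is at least $1$. So the factors of $\Phi$ with $p\le Y_0$ have a product of norm at most
\[
\exp\Big(O\Big(\sum_{p\le Y_0}\frac k{\sqrt p}\Big)\Big)=\exp\big(O(BW^{1/4})\big).
\]
For $p>Y_0$ we have $k/\sqrt p=o(1)$. Expanding in the Banach algebra, we see that the factor of $\Phi$ at $p$ is
\[
\exp\Big(\frac1{4p^{2\sigma}}\Big(\sum_{i,j}z_iz_j\operatorname{Re}(x_{i,p}\overline{x_{j,p}})-rk^2\Big)+O(k^3p^{-3/2})\Big),
\]
where the error is measured in norm. These errors sum to $O(B)$. The terms with $i=j$, together with $-rk^2$, form a constant with non-positive real part. Consequently
\[
\Phi=Fe^S,\qquad\|F\|\le\exp\big(O(BW^{1/4})\big),
\]
where
\[
S=\frac12\sum_{i<j}z_iz_j\sum_{Y_0<p\le Y}\frac{\operatorname{Re}(x_{i,p}\overline{x_{j,p}})}{p^{2\sigma}}.
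\]
We have $\|S\|\ll k^2=o(K)$, and this proves that $|\Phi|\le H^{o(1)}$.

Let $s_0=B\sqrt W$. We claim that, for either of the two means and some $c>0$,
\begin{equation}\label{tail}
\text{the set where }|S|>s\text{ has measure at most }e^{-cWs}\qquad(s\ge s_0).
\end{equation}
Put $X=k^2\exp(c_1s/B)$, which exceeds $Y_0$. By Mertens' theorem the primes $p\le X$ contribute $O(c_1s+B)$ to $S$. This is at most $s/2$ if $c_1$ is a small constant. So $|S|>s$ forces
\[
\Big|\sum_{X<p\le Y}\frac{x_{i,p}\overline{x_{j,p}}}{p^{2\sigma}}\Big|\gg\frac s{k^2}
\]
for some $i<j$. Take $q=\lfloor K/\log Y\rfloor\asymp BW$, so that $Y^q\le H$. The $2q$-th moment of this sum is $\ll q!\,(\sum_{p>X}p^{-2})^q$. On the torus this follows from orthogonality, and on $[0,H]^r$ it follows from the mean value theorem for Dirichlet polynomials in the variable $u_i$. The measure in \eqref{tail} is therefore at most
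\[
\Big(O\Big(\frac{qk^4}{X\ell s^2}\Big)\Big)^q=\Big(O\Big(\frac{qB}{s^2}\Big)\Big)^q\exp\Big(-\frac{c_1qs}B\Big).
\]
Since $qB\ll s^2$ and $s/B\to\infty$, the claim follows.

Now put $E=E_{\lceil10s_0\rceil}(S)$. We have $|e^S-E|\ll e^{-s_0}$ where $|S|\le s_0$, and everywhere both $|e^S-E|$ and $|E|$ are at most $e^{|S|}$. By \eqref{tail}, both means of $|e^S-E|$ are $\ll e^{-s_0}$, and both means of $|E|$ are $\ll e^{s_0}$. Let $F_1$ consist of the terms of $F$ of height at most $H^{1/4}$. Then $|F-F_1|\le\|F\|e^{-K/4\ell}$. So replacing $\Phi$ by $F_1E$ changes each of the two means by
\[
\ll\|F\|\big(e^{-s_0}+e^{s_0-K/4\ell}\big)=o(1).
\]
Finally, $s_0\ell=k^2\sqrt W=o(K)$. Hence every monomial in $F_1E$ has height at most $H^{1/4+o(1)}$. The moduli of the coefficients of $F_1E$ sum to at most $\|F\|e^{\|S\|}=H^{o(1)}$. So the two means of $F_1E$ differ by $O(H^{-1/2})$, and the proposition is proved.

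\section{Discussion}

\noindent We first deduce Corollary \ref{line}. The function $(s-1)\zeta(s)/s$ is analytic and of polynomial growth for $\operatorname{Re}s\ge\frac12$. So the logarithm of its modulus is at most the Poisson integral of its boundary values. For $\tau\ge3$ and $0<\alpha\le\frac14$ this gives
\begin{equation}\label{poisson}
\log|\zeta(\tfrac12+\alpha+i\tau)|\le\max_{|v-\tau|\le\log\tau}\log^+|\zeta(\tfrac12+iv)|+O(1).
\end{equation}
Under the hypotheses of the corollary $\Omega=L/(K\ell)$ tends to infinity. Take $\alpha=(K/L)\log\Omega$. Then $\alpha\ell\to0$, $K=o(\alpha L)$ and $W\sim\log\Omega$. Apply Theorem \ref{main} to the interval $[t+2L,t+H-2L]$, and the corollary follows from \eqref{poisson}.

The proof of Theorem \ref{main} is unchanged if $\log|\zeta|$ is replaced by $\operatorname{Re}(e^{-i\theta}\log\zeta)$ for a fixed $\theta$. In the definition of $\M$ one then replaces $d_\beta(n)^2$ by $|d_{\beta e^{-i\theta}}(n)|^2$. The choice $\theta=\pi$ gives an asymptotic formula and a limit law for the minimum of $|\zeta(\sigma+it)|$. The choices $\theta=\pm\pi/2$ do the same for the extreme values of the argument.

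Each of the two main restrictions in the theorem has a definite source. The condition $\log H=o(\alpha\log T)$ keeps the Dirichlet polynomials of Section 3 short enough for only the diagonal terms to matter. In this range the loss $\frac\alpha2\log T$ in \eqref{mono} exceeds $\log\M$, which is why Corollary \ref{line} has no matching upper bound. Heuristically, the formula $\log\M\sim\sqrt{W\log H}$ should continue to describe the maximum down to $\alpha=\sqrt{\log H}/\log T$, where that loss is negligible. For $\log H=(\log T)^\kappa$ this predicts a maximum of $\sqrt{(1-\kappa/2)\log H\log\log T}$ for $\log|\zeta|$ on the critical line, which is \eqref{FGH} when $\kappa=1$. The corollary proves the lower bound with $1-\kappa$ in place of $1-\kappa/2$.

The condition $\alpha\log\log T\to0$ makes $k^2$ small compared with $\log H$, and this is what leaves room for the argument of Section 4. For fixed $\sigma>\frac12$ the large values come from about $\log H$ small primes. Our method would then need the numbers $p^{iu}$ attached to these primes to be jointly equidistributed for $0\le u\le H$, and we do not know how to prove this.

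\end{document}
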